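# Optimal constants in Brudnyi's local inequality for plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that a normalized plurisubharmonic function on the complex ball of radius $r>1$ satisfies $\sup_Bf\le\sup_\omega f+c\log(d|B|/|\omega|)$ on real balls $B$, with $d=4n$ and an unspecified $c$. We show that the least possible $c$ is $1/\log\frac{r^2+1}{2r}$ in every dimension, and that for this $c$ the least possible $d$ has order $\sqrt n$. We also prove a dimension-free version with the same optimal $c$.

## 1. Introduction

Write $B(x,t)\subset\mathbb R^n$ and $\mathbb B(x,t)\subset\mathbb C^n$ for closed Euclidean balls. For $r>1$, let $\mathcal F_r$ be the class of plurisubharmonic (psh) functions $f\le0$ on $\{z\in\mathbb C^n:|z|<r\}$ with $\sup_{\mathbb B(0,1)}f\ge-1$.

### Known results

Brudnyi [Br1, Theorem 1.2] proved that
$$\sup_Bf\le\sup_\omega f+c\log\frac{d|B|}{|\omega|}\tag{1}$$
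for $f\in\mathcal F_r$ and measurable $\omega\subset B=B(x,t)$, provided $\mathbb B(x,at)\subset\mathbb B(0,1)$ for a fixed $a>1$. His proof gives $d=4n$ and an unspecified $c=c(a,r)$, as does Truong's shorter proof [T].

The factor $4n$ comes from the Brudnyi–Ganzburg inequality [BG] for polynomials on convex bodies. It also appears in the version for analytic functions in [Br2]. Related estimates for functions of logarithmic growth are in [CW] and [BJZ].

Nazarov, Sodin and Volberg [NSV2] removed the dimension by replacing $\sup_Bf$ with the level that $f$ exceeds on a fraction $1/e$ of $B$. Under the stronger hypothesis $f(0)\ge-1$, and for $\varepsilon=1-1/r\le1/4$, they obtain $c=48\varepsilon^{-3}$ and $d=8$. They treat $f=\log|F|$ and note that the proof adapts to psh functions.

### New results

Put
$$\nu=\nu(r)=\Big(\log\frac{r^2+1}{2r}\Big)^{-1},\qquad \operatorname{med}_Bf=\sup\{b:|B\cap\{f\ge b\}|\ge|B|/3\}.$$
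The level $\operatorname{med}_B f$ is at least the usual median and at least the level used in [NSV2].

**Theorem.** *There is an absolute constant $C$ such that, for all $n\ge1$, $r>1$, $f\in\mathcal F_r$, all balls $B=B(x,t)\subset B(0,1)$ and all $\omega\subset B$ of positive measure,*
$$\sup_{\mathbb B(x,t)}f\le\sup_\omega f+\nu\log\frac{C\sqrt n\,|B|}{|\omega|},\tag{A}$$
$$\operatorname{med}_Bf\le\sup_\omega f+\nu\log\frac{C|B|}{|\omega|}.\tag{B}$$
*Conversely, fix any $n,r,a$. If (1) holds, then $c\ge\nu$. If it holds with $c=\nu$, then $d\ge\sqrt{2n/\pi}$. The coefficient $\nu$ is also optimal in (B).*

Thus (A) determines the best $c$ exactly, lowers the order of $d$ from $n$ to the optimal $\sqrt n$, and removes the parameter $a$. Since $\nu\le2\varepsilon^{-2}$, (B) improves the order of the exponent in the sublevel estimate of [NSV2], under a weaker hypothesis. We do not optimize the absolute constant $C$.

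The order $\sqrt n$ appears to be new even for polynomials.

**Corollary.** *If $p$ is a polynomial of degree $k$, $B\subset\mathbb R^n$ is an ellipsoid and $\omega\subset B$ has positive measure, then*
$$\sup_B|p|\le\big(C\sqrt n\,|B|/|\omega|\big)^k\sup_\omega|p|.$$

*Proof.* We may assume $B=B(0,1)$ and $\max_{\mathbb B(0,1)}|p|=1$. By Bernstein's inequality, $(k\log r)^{-1}\log|p|-1\in\mathcal F_r$. Apply (A) and let $r\to\infty$, noting that $\nu(r)\log r\to1$. ∎

Section 3 converts lower bounds for maxima over small polydiscs into measure estimates, with no loss in the exponent. Section 4 proves such lower bounds for thin polydiscs tangent to $\partial B$, which is the source of $\sqrt n$. Sections 5 and 6 deduce (A) and (B). The letter $C$ denotes absolute constants, which may change from line to line.

## 2. Optimality and normalization

### Optimality

For $0<p<1$ let
$$f_p(z)=\nu_p\log\Big|\frac{r(z_1-p)}{r^2-pz_1}\Big|,\qquad \nu_p=\Big(\log\frac{r^2+p}{r(1+p)}\Big)^{-1}.$$
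Then $f_p\in\mathcal F_r$. (To obtain a real-valued psh function on $\mathbb C^n$, as required in [Br1], truncate $f_p$ far below and continue it by a large multiple of $\log(|z_1|/r)$ for $|z_1|\ge r$.)

Take $B=B(pe_1,t)$ and $\omega=B\cap\{|y_1-p|\le\delta t\}$. The ratio $\lambda_n(\delta)=|\omega|/|B|$ does not depend on $p$ or $t$. Letting $t\to0$ and then $p\to1$ in (1) gives
$$\nu\log(1/\delta)\le c\log(d/\lambda_n(\delta)).$$
As $\delta\to0$,
$$\frac{\lambda_n(\delta)}\delta\to\frac{2\,\Gamma(n/2+1)}{\sqrt\pi\,\Gamma(n/2+1/2)}\ge\sqrt{2n/\pi}.$$
This proves both assertions about (1). Replacing the supremum by $\operatorname{med}_B$ changes $\nu\log(1/\delta)$ by a quantity independent of $\delta$. So $\nu$ is optimal in (B) too.

### Normalization

By inner regularity we may assume that $\omega$ is compact. The standard regularizations of $f$ are nonpositive on slightly smaller balls and decrease to $f$. Their maxima on $\omega$ decrease to $\max_\omega f$. Since $\nu(r)$ is continuous, it suffices to treat smooth functions.

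After a dilation and a real rotation, we have the following setting, with $\rho=1/r$:

- $f$ is smooth and psh near $\mathbb B(0,1)$, and $f\le0$ on $\mathbb B(0,1)$;
- $f(w_0)\ge-1$ for some $w_0$ with $|w_0|\le\rho$;
- $B=B(x,t)$, where $x=pe_1$, $p\ge0$ and $p+t\le\rho$.

We exclude the trivial case $f\equiv0$, so $f<0$ in the open unit ball. Put $\mu(E)=|E|/|B|$ for $E\subset\mathbb R^n$, and
$$\varepsilon=1-\rho,\quad m=t+\varepsilon,\quad L=\sqrt{\varepsilon m},\quad q=\min\Big(1,\sqrt{\frac m{n\varepsilon}}\Big),\quad\Lambda=\frac m{tq}.$$
Then
$$\mathbb B(x,m)\subset\mathbb B(0,1),\qquad \frac tm\le\rho,\qquad n^{-1/2}\le q\le1,\qquad \frac mt\le\Lambda\le\sqrt n\,\frac mt .$$

We repeatedly use the fact that the maximum of a psh function on a polydisc is a convex function of the logarithms of the radii. The complexification of a real subspace $S$ is denoted by $S_{\mathbb C}$.

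## 3. Estimates in fixed dimension

Let $\Delta$ be the closed unit polydisc in $\mathbb C^k$ and let $Q=[-1,1]^k$.

**Lemma 1.** *Let $N\ge20$ and $C_0\ge1$. Let $u$ be continuous and psh near $N\Delta$, with $u\le0$ on $N\Delta$. Let $E\subset Q$ be a Borel set containing $0$ on which $u\le-M$. Suppose that*
$$\max_{y+\lambda\Delta}u\ge\nu\log\frac{\lambda}{C_0N}\qquad(y\in E,\ 0<\lambda\le1).$$
*Then $|E|\le C(k,C_0)\,Ne^{-M/\nu}|Q|$.*

*Proof.* First let $g\le0$ be subharmonic in $\{|\zeta|<20\}$, with Riesz measure $\mathfrak m$. Let $S_sg(y)$ be its mean on the circle $|\zeta-y|=s$. Jensen's formula reads
$$S_sg(y)-g(y)=\int\log^+\frac s{|y-\zeta|}\,d\mathfrak m(\zeta).$$
Let $|z|\le1$. The formula at $z$ with $s=18$ gives $\mathfrak m\{|\zeta|\le5\}\le|g(z)|$. Also $\int_{\mathbb R}\log^+(s/|y-\zeta|)\,dy\le2s$. Writing $\operatorname{av}$ for an average, we get
$$\operatorname{av}_{[-1,1]}(S_sg-g)\le s|g(z)|\qquad(0<s\le4).\tag{2}$$
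The Poisson inequality gives $|S_4g(y)|\le3|g(z)|$ for $y\in[-1,1]$. Hence
$$\operatorname{av}_{[-1,1]}|g|\le7|g(z)|.\tag{3}$$

Now $\max_{s\Delta}u$ is at least $-\nu\log(C_0N)$ at $s=1$ and at most $0$ at $s=N$. By convexity, $v=u-\max_{20\Delta}u$ satisfies $\max_\Delta v\ge-A$, where $A=\nu\log(20C_0)$. Applying (3) in each variable gives $\operatorname{av}_Q|v|\le7^kA$.

Let $\lambda=|E|/|Q|$, which we may assume positive. Put $v_0=v$, and obtain $v_i$ from $v_{i-1}$ by applying $S_\lambda$ in the $i$-th variable. Then $v\le v_i\le0$ on $Q$. Use (2) in the $i$-th variable, and average over real $z$ and over the other variables:
$$\operatorname{av}_Q(v_i-v_{i-1})\le\lambda\operatorname{av}_Q|v_{i-1}|\le\lambda7^kA.$$
(This is akin to the mass bounds near real submanifolds in [Be].) Since $v_k-v\ge0$ and $|E|=\lambda|Q|$, some $y\in E$ satisfies
$$v_k(y)-v(y)\le k7^kA.$$

Let $\psi(s)=\max_{y+s\Delta}v$. We have $\psi(2)\ge-A$ and $\psi(4)\le0$, so convexity gives $\psi(\lambda)-\psi(\lambda/2)\le A$. The Poisson inequality for the nonpositive function $v-\psi(\lambda)$ on $y+\lambda\Delta$ gives
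$$\psi(\lambda/2)-\psi(\lambda)\le3^{-k}\big(v_k(y)-\psi(\lambda)\big).$$
Thus $v(y)\ge\psi(\lambda)-(3^k+k7^k)A$. By the hypothesis,
$$-M\ge u(y)\ge\nu\log\frac\lambda{C_0N}-(3^k+k7^k)A,$$
which is the claim. ∎

**Lemma 2.** *Let $S\subset\mathbb R^n$ be a $k$-dimensional subspace with $x\in S$ and $w_0\in S_{\mathbb C}$. If $f\le-M$ on a Borel set $E\subset B\cap S$, then the $k$-dimensional measure of $E$ is at most $C(k)\,(m/t)\,e^{-M/\nu}t^k$.*

*Proof.* We first show that, for $y\in B\cap S$ and $0<\delta\le\rho\varepsilon$,
$$\max_{\mathbb B(y,\delta)\cap S_{\mathbb C}}f\ge\nu\log\frac\delta{C\varepsilon}.\tag{4}$$
A complex line in $S_{\mathbb C}$ through $y$ and $w_0$ meets the unit ball in a disc of some radius $l\le1$. It meets $\mathbb B(0,\rho)$ in a concentric disc of radius at most $\rho l$. After rescaling, it suffices to prove (4) in the unit disc, for complex $y,w_0$ of modulus at most $\rho$.

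Put $h=1-|y|^2\ge\varepsilon$, and
$$\Phi(\zeta)=\frac{y+\zeta}{1+\bar y\zeta},\qquad b_0=\frac{|y|+\rho}{1+|y|\rho},\qquad\gamma=\frac1{\log(1/b_0)}\le\nu.$$
Since $|\Phi^{-1}(w_0)|\le b_0$, convexity gives $\max_{|\zeta|\le b}f\circ\Phi\ge\gamma\log b$ for $b\le b_0$.

Take $b=\delta/(2h)\le\rho/2$. Then $|\Phi(\zeta)-y|\le\delta$ for $|\zeta|\le b$, and
$$\gamma\log b\ge\nu\log\frac{\delta}{2\varepsilon}-\frac{\gamma h}\varepsilon.$$
So (4) follows once we know that $\gamma h\le4\nu\varepsilon$. This is clear if $\rho\le1/2$. Otherwise it follows from $1/\gamma\ge1-b_0\ge h\varepsilon/4$ and $1/\nu\le\varepsilon^2/(2\rho)\le\varepsilon^2$.

Now cover $E$ by cubes in $S$, centred in $E$, with half-side $\varepsilon t/(20\sqrt k\,m)\le t$ and total volume at most $C(k)t^k$. Put $N=20m/t$. For each cube, the $N$-fold dilate of the corresponding polydisc lies in the unit ball. By (4), Lemma 1 applies to each cube with $C_0=C\sqrt k$. Summing over the cubes finishes the proof. ∎

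## 4. A lower bound on thin polydiscs

In this section $n\ge n_0:=112^4$. Put $\eta=n^{-1/4}$ and $\theta=7\eta\le1/16$.

**Lemma 3.** *There is a five-dimensional subspace $H\subset\mathbb R^n$, with $e_1\in H$, $w_0\in H_{\mathbb C}$ and orthogonal projection $\pi$, that has the following property. Let $S\supset H$ be a subspace, let $y\in B\cap S$, and let $v\in S$ be a unit vector. Assume that*
$$|\pi(y-x)|\le\eta t,\qquad|\pi v|\le\eta.$$
*Then for each $0<\lambda\le1$ there is $z\in S_{\mathbb C}\cap\mathbb B(0,1)$ with*
$$|z-y|\le\frac{\lambda L}\Lambda,\qquad|\langle z-y,v\rangle|\le\frac{\lambda q\varepsilon}\Lambda,\qquad f(z)\ge\nu\log\frac\lambda{C\Lambda}.$$

*Proof.* **Step 1: choice of an intermediate ball.** Put $s_\pm=(\rho\pm p)/(1\pm p\rho)$. Then $0<s_-\le\rho\le s_+$ and
$$\frac{s_++s_-}{1+s_+s_-}=\frac{2\rho}{1+\rho^2}=e^{-1/\nu}.$$
For $s\in[s_+,1]$ let $D_s=\mathbb B(o_se_1,R_s)$, where
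$$o_s=\frac{p(1-s^2)}{1-p^2s^2},\qquad R_s=\frac{s(1-p^2)}{1-p^2s^2}.$$
We have $o_s\pm R_s=(p\pm s)/(1\pm ps)$. So these balls increase with $s$, contain $\mathbb B(0,\rho)$, and end at $D_1=\mathbb B(0,1)$. Also $\rho\le R_s\le s$. The function $\Psi(s)=\max_{D_s}f$ is Lipschitz and nondecreasing, with values in $[-1,0]$.

Define
$$j=\frac{s_-}s,\qquad\kappa=\frac{s_+s_-}{s^2},\qquad P(s)=\frac{1-\kappa}{1+\kappa}\,(1+8\theta\kappa-\theta j).$$
For $s>s_+$ we have $\kappa\le j<1$. We claim that
$$\int_{s_+}^1P(s)\,\frac{ds}s\ge\frac1\nu.\tag{5}$$
Indeed,
$$\int_{s_+}^1\frac{1-\kappa}{1+\kappa}\frac{ds}s=\Big[\log\Big(s+\frac{s_+s_-}s\Big)\Big]_{s_+}^1=\frac1\nu.$$
With the substitution $b=s_+/s$, for which $\kappa\le b^2$, the remaining term is
$$\theta\,\frac{s_-}{s_+}\int_{s_+}^1\frac{1-\kappa}{1+\kappa}(8b-1)\,db.$$
This integral is clearly nonnegative if $s_+\ge1/8$. Otherwise its negative part is at most $1/16$, while $[1/2,1]$ contributes at least $\frac32\int_{1/2}^1(1-b^2)\,db=5/16$. This proves (5).

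Since $\Psi(1)-\Psi(s_+)\le1$, (5) shows that there are points $s\in(s_+,1)$ where $\Psi$ is differentiable and $s\Psi'(s)\le\nu P(s)$. Let $s_1$ be their infimum, and fix one such point $s\le2s_1$. Write $R=R_s$. Using $P\ge1-3j$ and $-1\ge\nu\log s_+$, we obtain
$$\Psi(s)\ge\Psi(s_1)\ge-1+\nu\Big(\log\frac{s_1}{s_+}-3\Big)\ge\nu(\log R-4).\tag{6}$$

Let $g(Z)=f(o_se_1+RZ)$. In these coordinates $B$ has centre $\xi e_1$ and radius $\tau$, where $\xi=ps$ and $\tau=t/R\le1-\xi$.

Choose $w$ with $|w|=1$ and $g(w)=\Psi(s)$. The real gradient of $g$ at $w$ equals $\sigma w$ for some $\sigma\ge0$. Put $\ell=|w-\xi e_1|\ge1-\xi$. The function $s'\mapsto f(o_{s'}e_1+R_{s'}w)$ touches $\Psi$ from below at $s$, so the two derivatives agree there. Since
$$\frac{sR_s'}{R}=\frac{1+\xi^2}{1-\xi^2},\qquad\frac{so_s'}{R}=\frac{-2\xi}{1-\xi^2},$$
this gives $s\Psi'(s)=\sigma\ell^2/(1-\xi^2)$. Therefore
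$$\sigma\le\nu P(s)\frac{1-\xi^2}{\ell^2}\le\frac{8\nu\varepsilon}{\ell^2}.\tag{7}$$
The last inequality uses $P\le2(1-s_+s_-)$, $\xi\ge p\rho$, and
$$(1-s_+s_-)(1-p^2\rho^2)=(1-\rho^2)(1+p^2)\le4\varepsilon.$$

Let $H$ be any five-dimensional subspace containing $e_1$ and the real and imaginary parts of $w_0$ and $w$.

**Step 2: two bounds for $\tau$.** We claim that
$$\tau\le2j(1-\xi),\qquad\tau^2\,\frac{1+\xi}{1-\xi}\le\kappa.\tag{8}$$
Since $t\le\rho-p$, we have $\tau\le\frac{(\rho-p)(1-\xi^2)}{s(1-p^2)}\le j(1-\xi^2)$. This gives the first bound. Since $p\rho\le\xi\le p$, it also gives
$$\tau^2\frac{1+\xi}{1-\xi}\le\frac{(\rho-p)^2(1-p^2\rho^2)}{s^2(1-p)^2}\le\frac{\rho^2-p^2}{s^2}\le\kappa.$$
The middle step uses $(\rho-p)(1-p\rho)\le\rho(1-p)^2$ and $\rho(1+p\rho)\le\rho+p$.

**Step 3: moving $y$ to the origin.** From now on we work in $S_{\mathbb C}$. Put
$$Y=\frac{y-o_se_1}R,\qquad h=1-|Y|^2,\qquad d=|1-\langle w,Y\rangle|,\qquad u=\langle Y,v\rangle.$$
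We have $|Y-\xi e_1|\le\tau$ and $|\pi(Y-\xi e_1)|\le\eta\tau$. Hence $h\ge h_0-2\xi\eta\tau$, where $h_0=1-\xi^2-\tau^2$. Now $h_0\ge2\xi(1-\xi)$ because $\tau\le1-\xi$, and $h_0\ge(1-\xi^2)(1-\kappa)$ by (8). Also $d\le|\langle w,w-\xi e_1\rangle|+\eta\tau$. With the first bound in (8), these facts give
$$h\ge(1-2\eta j)(1-\xi^2)(1-\kappa)>0,\qquad d\le(1+2\eta j)\ell.\tag{9}$$
Similarly, $|u|\le\tau+\xi\eta$, $\xi\le1-\tau^2$ and $\tau^2\le\kappa$. Hence
$$1-u^2\ge(1-3\eta)(1-\kappa),\qquad|\langle w-Y,v\rangle|\le\tau+\eta\ell.\tag{10}$$

Let $T$ be the positive square root of $h(I-YY^{\mathsf T})$. The map
$$\Phi(Z)=Y+\frac{TZ}{1+\langle Z,Y\rangle}$$
is an automorphism of the unit ball, holomorphic near its closure. It satisfies [R, §2.2]
$$1-|\Phi(Z)|^2=\frac{h(1-|Z|^2)}{|1+\langle Z,Y\rangle|^2},\qquad1-\langle\Phi(Z),Y\rangle=\frac h{1+\langle Z,Y\rangle}.$$
Let $W=\Phi^{-1}(w)$ and $F=g\circ\Phi$. Then $|1+\langle W,Y\rangle|=h/d$. The function $F$ attains its maximum over the unit ball at $W$, and its real gradient there is $\gamma W$, where
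$$\gamma=\sigma d^2/h.$$

Write $W=W_1+W_2$, where $W_2$ is the orthogonal projection of $W$ onto $\mathbb C\,Tv$. Then $\langle TW_1,v\rangle=0$. Since $TW=(1+\langle W,Y\rangle)(w-Y)$ and $|Tv|^2=h(1-u^2)$,
$$\beta:=\gamma|W_2|^2=\sigma\,\frac{|\langle w-Y,v\rangle|^2}{1-u^2}.$$

We have $(1+2\eta j)^2/(1-2\eta j)\le1+\theta j$. So (7) and (9) give
$$\frac\gamma\nu\le\frac{(1+8\theta\kappa-\theta j)(1+\theta j)}{1+\kappa}\le\frac{1+16\theta\kappa}{1+\kappa}.$$
Likewise (7), (8) and (10) give
$$\frac\beta\nu\le\frac{(1+8\theta)(\sqrt\kappa+\eta)^2}{(1+\kappa)(1-3\eta)}\le\frac\kappa{1+\kappa}+C\eta.$$
We arrive at the two key inequalities
$$\gamma\le\nu,\qquad\gamma+\beta\le\nu(1+C\eta).\tag{11}$$

**Step 4: distortion of lengths.** Put
$$V=\max(|TW_1|,|TW_2|),\qquad\Gamma=\max(1,\ V/L,\ |TW|/\varepsilon).$$
We claim that
$$\gamma\log\Gamma\le\gamma\Gamma\le C\nu.\tag{12}$$
We have $|TW|=|w-Y|h/d\le2\ell h/d$ and $d\le2\ell$. So (7) gives $\gamma|TW|\le32\nu\varepsilon$.

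Since $\|T\|\le\sqrt h$ and $|W_2|\le|TW|/|Tv|$, we have both
$$V\le\frac{2|TW|}{\sqrt{1-u^2}}\qquad\text{and}\qquad V\le\sqrt h\le\sqrt{1-u^2}.$$
Multiplying these bounds gives $\gamma V\le8\nu\sqrt\varepsilon$, which is at most $16\nu L$ if $m\ge1/4$. If $m<1/4$, then $R\ge3/4$, $\tau\le1/3$ and $|u|\le1/2$. The first bound for $V$ then gives $\gamma V\le C\nu\varepsilon\le C\nu L$. This proves (12).

**Step 5: conclusion.** As in Kiselman's theory of directional Lelong numbers, consider
$$G(\alpha_1,\alpha_2)=\max\{F(\zeta_1W_1+\zeta_2W_2):|\zeta_1|\le e^{\alpha_1},\ |\zeta_2|\le e^{\alpha_2}\}.$$
This function is convex on a neighbourhood of $(-\infty,0]^2$, and $G(0,0)=\Psi(s)$. The smooth function $F(e^{\alpha_1}W_1+e^{\alpha_2}W_2)$ touches $G$ from below at the origin. Its gradient there, $(\gamma-\beta,\beta)$, is therefore a subgradient of $G$.

Put $a_0=\lambda/(4R\Lambda)$ and $a=a_0/\Gamma$. Since $t/m\le\rho\le R$, we have $a_0\le q/4$. The subgradient inequality gives a point $Z=\zeta_1W_1+\zeta_2W_2$ with $|\zeta_1|\le a$, $|\zeta_2|\le aq$ and
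$$\begin{aligned}F(Z)&\ge\Psi(s)+\gamma\log a+\beta\log q\\&=\Psi(s)-\gamma\log\Gamma+\gamma\log(a_0/q)+(\gamma+\beta)\log q\\&\ge\nu\,(\log(Ra_0)-C).\end{aligned}$$
The last line uses (6), (11), (12) and $\eta\log(1/q)\le n^{-1/4}\log\sqrt n\le C$.

Take $z=o_se_1+R\,\Phi(Z)$, so that $f(z)=F(Z)\ge\nu\log(\lambda/(C\Lambda))$. Since $|Z|\le1/4$,
$$|z-y|\le4RaV\le\frac{\lambda L}\Lambda,\qquad|\langle z-y,v\rangle|\le2Raq\,|TW|\le\frac{\lambda q\varepsilon}\Lambda.\qquad∎$$

## 5. Sublevel sets and the proof of (A)

For $E\subset B$, let $E^+$ be the set of $z\in\mathbb R^n$ such that, for some $y\in E$,
$$|z-y|<t/\sqrt n\qquad\text{and}\qquad\big||z-x|-|y-x|\big|<t/n.$$
It is an open subset of $B^+=B(x,t+t/n)$, and $\mu(B^+)\le e$.

**Proposition 4.** *For every $n\ge1$, if $f\le-M$ on a Borel set $E\subset B$, then*
$$\mu(E)\le C\Lambda e^{-M/\nu}\Big(\sqrt{\mu(E^+)}+\frac1n\Big).$$

*Proof.* For $n<n_0$ this follows from Lemma 2 with $S=\mathbb R^n$. Let $n\ge n_0$ and take $H$ from Lemma 3.

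Let $S=H\oplus\mathbb R\vartheta$, where $\vartheta$ is uniformly distributed on the unit sphere of $H^\perp$. Polar coordinates in $H^\perp$ give, for Borel functions $\varphi\ge0$,
$$\int\varphi\,d\mu=\frac1{\mathcal Z}\,\mathbb E\int_S\varphi\,\varpi\,dy,\qquad\varpi(y)=\Big(\frac{|y-\pi y|}t\Big)^{n-6}.\tag{13}$$
Here $\mathcal Z=\int_{B\cap S}\varpi\,dy\ge(t/n)^6/C$. To see this, integrate over the ball of radius $t/n$ centred at $x+t(1-1/n)\vartheta$.

Let $E'=\{y\in E:|y-\pi y|^2\ge(1-\eta^2)t^2\}$. On $E\setminus E'$ we have $\varpi\le(1-n^{-1/2})^{(n-6)/2}\le Cn^{-7}$. Lemma 2 with $k=6$ and (13) give
$$\mu(E\setminus E')\le C\Lambda e^{-M/\nu}/n.$$

To estimate $\mu(E')$, fix $S$ and put $\delta_1=L/\Lambda$ and $\delta_2=q\varepsilon/\Lambda$. The definitions give
$$\delta_1^2=t\delta_2,\qquad\delta_1\le t/\sqrt n,\qquad\delta_2\le t/n.$$
For $y\in E'\cap S$ we have $|y-x|\ge t/2$ and $|\pi(y-x)|\le\eta|y-x|$. Put $v=(y-x)/|y-x|$. Let $Q_y\subset S$ be a rectangular box centred at $y$, with half-side $\delta_2/200$ along $v$ and half-sides $\delta_1/200$ in five orthogonal directions.

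Dilate the corresponding polydisc about $y$ by $N=20\Lambda$. Every point $z$ of the dilate satisfies
$$|z-x|^2\le(t+\varepsilon/10)^2+L^2/20\le m^2,$$
so $f(z)\le0$. Lemma 3 applies, with this same $v$ and with $\lambda/200$ in place of $\lambda$, at every point of $E'\cap Q_y$. Lemma 1 therefore gives
$$|E'\cap Q_y|\le C\Lambda e^{-M/\nu}|Q_y|.\tag{14}$$

To sum these estimates, let $U(y,b)$ denote open balls in $S$ for the metric
$$\max\Big(\frac{|z-y|}{\delta_1},\ \frac{\big||z-x|-|y-x|\big|}{\delta_2}\Big).$$
We have $\delta_1^2=t\delta_2$ and
$$|z-x|^2-|y-x|^2=2|y-x|\langle z-y,v\rangle+|z-y|^2.\tag{15}$$
Hence there is an absolute $b\in(0,1)$ such that $U(y,2b)\subset Q_y$, while $U(y,b)$ contains a dilate of $Q_y$ by an absolute factor. Choose a maximal $2b$-separated set $\{y_i\}$ in $E'\cap S$. The boxes $Q_{y_i}$ cover $E'\cap S$. The sets $U(y_i,b)$ are disjoint, lie in $Q_{y_i}\cap E^+$, and have volume at least $|Q_{y_i}|/C$.

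Next we compare the weights within a box. Put $\chi(z)=\sqrt n\,|\pi(z-x)|/t$. On $Q_y$ the quantity
$$|z-\pi z|^2=|z-x|^2-|\pi(z-x)|^2$$
is at least $t^2/4$. By (15), its values at $z,z'\in Q_y$ differ by at most $C(1+\chi(z))t^2/n$. Thus $\varpi(z')\le Ce^{C\chi(z)}\varpi(z)$. Summing (14) now gives
$$\int_{E'\cap S}\varpi\,dy\le C\Lambda e^{-M/\nu}\int_{E^+\cap S}e^{C\chi}\varpi\,dy.$$
By (13) and the Cauchy–Schwarz inequality,
$$\mu(E')\le C\Lambda e^{-M/\nu}\sqrt{\mu(E^+)}\,\Big(\int_{B^+}e^{2C\chi}\,d\mu\Big)^{1/2}.$$
The last integral is bounded by an absolute constant. Indeed, for $z$ uniform in $B^+$, the five-dimensional vector $X=\sqrt n\,\pi(z-x)/(t+t/n)$ has density proportional to $(1-|X|^2/n)_+^{(n-5)/2}$, and this density is at most $Ce^{-|X|^2/4}$. ∎

**Proof of (A).** Put
$$M=-\max_\omega f,\qquad A=-\max_{\mathbb B(x,t)}f>0,\qquad\lambda=\mu(\omega),\qquad r'=m/t.$$
We must bound $M-A$. Since $\Lambda\le\sqrt n\,r'$, Proposition 4 gives, with an absolute $C_1\ge1$,
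$$M\le\nu X,\qquad\text{where }X=\log(C_1\sqrt n\,r'/\lambda).\tag{16}$$
If $r'\le4$, this proves (A).

Otherwise apply (16) to $f(x+mz)/A$ and the ball $B(0,1/r')$. This is again the setting of Section 2, with $r'$ in place of $r$ and with the same ratio $m/t$. Thus
$$\frac MA\le\nu(r')X\le\frac X{\log(r'/2)}.$$
Consequently
$$M-A\le\frac MX\Big(X-\log\frac{r'}2\Big)\le\nu\log\frac{2C_1\sqrt n}\lambda.\qquad∎$$

## 6. Proof of (B)

For $n=1$, (B) follows from (A), so let $n\ge2$. We use three known facts.

**(i) Needle decomposition** [K, Theorems 1.2 and 1.5, applied to $1_E-\mu(E)$]. Let $E\subset B$ with $0<\mu(E)<1$. Then $\mu|_B$ is an average of probability measures $\mu_\alpha$, each with a log-concave density on a segment $I_\alpha\subset B$, such that $\mu_\alpha(E)=\mu(E)$. Moreover, there is a single 1-Lipschitz function $\phi$ such that $|\phi(y)-\phi(z)|=|y-z|$ whenever $y,z$ lie in the same $I_\alpha$.

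**(ii) A one-dimensional lemma** [NSV1, §1]. Let $\bar\mu$ be a probability measure with log-concave density on an interval $J$, let $F\subset J$ be closed, and let $b>1$. Let $F_b$ be the set of $y\in F$ such that $|F\cap I|\ge(1-1/b)|I|$ for every interval $I$ with $y\in I\subset J$. Then $\bar\mu(F_b)\le\bar\mu(F)^b$.

**(iii) Concentration.** A 1-Lipschitz function on an $n$-dimensional ball of radius $R$ has variance at most $R^2/n$. This follows from the Poincaré inequality on the sphere $S^{n+1}$, whose uniform measure projects to that of the ball.

Put $A=-\operatorname{med}_Bf>0$ and $\Omega=B\cap\{f\ge-A\}$, so that $\mu(\Omega)\ge1/3$. For $s>0$ let $E=B\cap\{f<-A-\nu s\}$. It suffices to prove that
$$\mu(E)\le Ce^{-s}.\tag{17}$$

Put $K=\Lambda e^{-A/\nu}/4$. Proposition 4 gives $\mu(E)\le CKe^{-s}$. We may therefore assume that $\mu(E)>0$ and that $K$ exceeds a large absolute constant. Then $q<1$, because $q=1$ would imply $m\ge2\varepsilon$ and $\Lambda\le2$. Hence $\Lambda=\sqrt n\,L/t$.

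**Removing an exceptional set.** Apply (i) to $E$. Extend $\phi$ to a 1-Lipschitz function on $B^+$, and subtract a constant so that it has mean zero there. Let
$$G=\{y\in B:\ |\phi(y)|\le Kt/\sqrt n,\ \ |y-x|\ge t(1-K/n)\}.$$
Every $z\in(B\setminus G)^+$ satisfies $|\phi(z)|>(K-1)t/\sqrt n$ or $|z-x|<t(1-(K-1)/n)$. By (iii) and Chebyshev's inequality,
$$\mu\big((B\setminus G)^+\big)\le CK^{-2}+e^{1-K}\le CK^{-2}.$$
If $K\ge4n$, then $G=B$. Otherwise $1/n\le4/K$, and we apply Proposition 4 to $E\setminus G$. In both cases
$$\mu(E\setminus G)\le Ce^{-s}.\tag{18}$$
Since $K$ is large, we also have $\mu(\Omega\cap G)\ge1/4$. So the set $\mathcal A$ of indices $\alpha$ with $\mu_\alpha(\Omega\cap G)\ge1/8$ has probability at least $1/8$.

**The estimate on one needle.** Fix $\alpha\in\mathcal A$, and let $J=[y-v,y+v]$ be the closed convex hull of $I_\alpha\cap G$. Its endpoints belong to $G$. By the property of $\phi$ in (i), $|v|\le Kt/\sqrt n$. Moreover,
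$$4|\langle y-x,v\rangle|=\big||y+v-x|^2-|y-v-x|^2\big|\le2Kt^2/n.$$
Put $r_1=2e^{A/\nu}$, so that $r_1K=\Lambda/2\ge1$. For complex $\zeta$ with $|\zeta|\le r_1$,
$$|y+\zeta v-x|^2\le t^2+(r_1K+r_1^2K^2)\frac{t^2}n\le t^2+\frac{L^2}2\le m^2.$$
Since $J$ meets $\Omega$, the function $\zeta\mapsto f(y+\zeta v)/A$ belongs to the one-dimensional class $\mathcal F_{r_1}$. Furthermore,
$$A\,\nu(r_1)\le\frac A{\log(r_1/2)}=\nu.$$
By (A) in dimension one, every interval $I\subset J$ that meets $\Omega$ therefore satisfies
$$|E\cap I|\le C_2e^{-s}|I|,$$
with an absolute constant $C_2$.

We may assume that $b=e^s/C_2>1$, since otherwise (17) is trivial. Apply (ii) to $F=J\setminus E$ and to the normalized restriction $\bar\mu$ of $\mu_\alpha$ to $J$. Since $\Omega\cap J\subset F_b$, we get $1/8\le(1-\bar\mu(E))^b$. Hence
$$\mu_\alpha(E\cap G)\le\bar\mu(E)\le\frac{\log8}b\le Ce^{-s}.$$

Finally, integrate the identity $\mu_\alpha(E)=\mu(E)$ over $\mathcal A$ and use (18):
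$$\tfrac18\,\mu(E)\le Ce^{-s}+\mu(E\setminus G)\le Ce^{-s}.$$
This proves (17) and completes the proof of the Theorem. ∎

## References

[Be] B. Berndtsson, *Plurisubharmonic functions and real submanifolds of $\mathbb C^n$*, arXiv:2210.00530.

[BG] Yu. Brudnyi and M. Ganzburg, *On an extremal problem for polynomials of $n$ variables*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 344–355.

[BJZ] S. Benelkourchi, B. Jennane and A. Zeriahi, *Polya's inequalities, global uniform integrability and the size of plurisubharmonic lemniscates*, arXiv:math/0402096.

[Br1] A. Brudnyi, *Local inequalities for plurisubharmonic functions*, Ann. of Math. 149 (1999), 511–533.

[Br2] A. Brudnyi, *On local behavior of analytic functions*, J. Funct. Anal. 169 (1999), 481–493.

[CW] A. Carbery and J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001), 233–248.

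[K] B. Klartag, *Needle decompositions in Riemannian geometry*, arXiv:1408.6322.

[NSV1] F. Nazarov, M. Sodin and A. Volberg, *The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions*, arXiv:math/0108212.

[NSV2] F. Nazarov, M. Sodin and A. Volberg, *Local dimension-free estimates for volumes of sublevel sets of analytic functions*, arXiv:math/0108213.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[T] T. T. Truong, *Local growth of pluri-subharmonic functions*, arXiv:0908.4355.
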